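\documentclass[12pt]{article}

\usepackage{mathtools,amssymb,amsthm,fullpage,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\rge}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gr}{graph}
\renewcommand{\Re}{\operatorname{Re}}
\let\phi\varphi
\let\leq\leqslant
\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\setenumerate[1]{nolistsep}

\begin{document}

\title{Nonlocal $H$-convergence by partial inversion}
\author{Claude}
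\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the compactness theorem for nonlocal $H$-convergence and of the characterisations of this convergence by block operator matrices and by div-curl quantities. All three follow from one identity: exchanging a component of the field with the same component of the flux turns the graph of a coefficient into the graph of its partial inverse. No div-curl lemma, adjoint problem or oscillating test function is used, and the div-curl characterisation is obtained without separability. Adding a compact commutator, we deduce that local and nonlocal $H$-convergence agree for multiplication operators on any bounded open set.
\end{abstract}

\section{Introduction}

A basic task in homogenisation is to pass to the limit in the equations
\begin{equation}\label{eq:model}
   -\dive a_n\grad u_n=f,\qquad u_n\in H_0^1(\Omega),
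\end{equation}
where $\Omega\subseteq\R^d$ is open and bounded and the coefficients $a_n$ oscillate. For uniformly elliptic matrix functions, Murat and Tartar \cite{MT,T09} introduced the appropriate notion. The sequence $(a_n)_n$ \emph{locally $H$-converges} to $a$ if, for every $f\in H^{-1}(\Omega)$, the solutions converge weakly in $H_0^1(\Omega)$ to some $u$ and $a_n\grad u_n\wto a\grad u$ in $L^2(\Omega)^d$. They showed that this convergence comes from a compact metrisable topology.

If the $a_n$ are general bounded operators, then \eqref{eq:model} determines the limit on gradients only. Waurick \cite{W18} therefore added a second equation, of $\curl$-$\curl$ type, and defined \emph{nonlocal $H$-convergence} for closed exact complexes in Hilbert spaces. His main result is a counterpart of the Murat--Tartar theorem, which comes with a block matrix and a div-curl characterisation of the convergence. We collect these statements in Theorem~\ref{thm:main}. The underlying topology, now called the Schur topology, is studied further in \cite{NW,W22} and in the lecture notes \cite{BW}. Recent applications such as \cite{BSW} quote both the compactness theorem and the div-curl characterisation from \cite{W18}.

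The proofs in \cite{W18} treat four operator expressions one at a time. Compactness is shown by successive choices of subnets, after which the limit is reassembled. The div-curl characterisation requires, in addition, the continuity of taking adjoints, a global div-curl lemma, two families of oscillating test functions and two lemmas on block matrices. The agreement of local and nonlocal $H$-convergence for multiplication operators is stated in \cite[Theorem 5.11]{W18}, but the proof has a gap: the nonlocal limit is not shown to be local. We refer to Buchinger, Porfido and Waurick \cite{BPW} for the history of its repair. They prove the statement in all dimensions and for a class of first-order operators, having first developed a div-curl lemma and local $H$-compactness for that class.

The purpose of this note is a simpler proof of these results. Up to a sign, the four expressions are the entries of a single operator $\hat a$, the \emph{partial inverse} of $a$, and the graphs of $a$ and $\hat a$ differ by a fixed unitary map. The passage $a\mapsto\hat a$ takes the compact class of \cite{W18} onto a product of four weakly compact sets of operators. The div-curl hypothesis says that the vectors to which $\hat a_n$ is applied form a relatively compact set, so one only has to pass to the limit in a product of a weakly and a strongly convergent factor.

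The tools are classical. The partial inverse is the principal pivot transform of matrix theory, see \cite{Ts}, and its description by an exchange in the graph was used for monotone operators by Spingarn \cite{Sp}. Expressing the oscillating components of field and flux through the non-oscillating ones is Tartar's way of deriving the formulas for laminates \cite[Chapter 12]{T09}. The four expressions, and the use of weak operator compactness for them, are due to \cite{W18}. Equation \eqref{eq:sys} below is an abstract form of the div-curl systems of \cite{NW,W22}, and the commutator in Section~\ref{sec:loc} is an elementary relative of the first commutation lemma of \cite{T90}. Our contribution is the argument assembled from these tools. Apart from the removal of separability, the statements are known.

Section~\ref{sec:def} contains the definitions and the main theorem. We prove compactness in Section~\ref{sec:com} and both characterisations in Section~\ref{sec:char}. Section~\ref{sec:loc} deals with multiplication operators. No result of homogenisation theory is used in the proofs.

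\section{Nonlocal $H$-convergence for exact complexes}\label{sec:def}

Let $H_0,H_1,H_2$ be complex Hilbert spaces, with scalar products linear in the second argument. We fix a closed exact complex, that is, densely defined closed operators
\[
  A_0\colon\dom(A_0)\subseteq H_0\to H_1,\qquad A_1\colon\dom(A_1)\subseteq H_1\to H_2
\]
with closed ranges and $\rge(A_0)=\ker(A_1)$. Put $B_0\coloneqq A_0$, $B_1\coloneqq A_1^*$ and $K_j\coloneqq\rge(B_j)$. The closed range theorem gives the orthogonal decomposition $H_1=K_0\oplus K_1$. We write $\pi_0,\pi_1$ for the corresponding projections and $a_{jk}\in L(K_k,K_j)$ for the blocks of $a\in L(H_1)$.

Let $D_j\coloneqq\dom(B_j)\cap\ker(B_j)^\perp$ carry the graph norm, and for $r\in H_1$ define
\[
   B_j^\diamond r\coloneqq\langle r,B_j\,\cdot\,\rangle\in D_j^*.
\]
Clearly $B_j^\diamond=B_j^\diamond\pi_j$. The map $B_j\colon D_j\to K_j$ is a bounded bijection of Hilbert spaces. By the open mapping theorem and the Riesz representation theorem,
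\begin{equation}\label{eq:iso}
   B_j\colon D_j\to K_j\quad\text{and}\quad B_j^\diamond\colon K_j\to D_j^*\quad\text{are isomorphisms},
\end{equation}
the second one being conjugate linear.

Fix $\alpha,\beta>0$. For a Hilbert space $K$ let
\[
  \Cc(\alpha,\beta;K)\coloneqq\bigl\{t\in L(K);\ \Re\langle tx,x\rangle\geq\max\{\alpha\|x\|^2,\tfrac1\beta\|tx\|^2\}\text{ for all }x\in K\bigr\}.
\]
By the Lax--Milgram lemma, these are precisely the invertible $t$ with $\Re t\geq\alpha$ and $\Re t^{-1}\geq1/\beta$. They satisfy $\|t\|\leq\beta$, and inversion maps $\Cc(\alpha,\beta;K)$ onto $\Cc(1/\beta,1/\alpha;K)$. The admissible coefficients of \cite{W18} form the set
\[
  \M\coloneqq\bigl\{a\in L(H_1)\text{ invertible};\ a_{00}\in\Cc(\alpha,\beta;K_0),\ (a^{-1})_{11}\in\Cc(1/\beta,1/\alpha;K_1)\bigr\}.
\]

\begin{definition}[{\cite[Section 3]{W18}}]
A sequence $(a_n)_n$ in $\M$ \emph{nonlocally $H$-converges} to an invertible $a\in L(H_1)$ if, for all $f\in D_0^*$ and $g\in D_1^*$, the Lax--Milgram solutions $u_n\in D_0$ and $v_n\in D_1$ of
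\begin{equation}\label{eq:two}
   B_0^\diamond a_nB_0u_n=f,\qquad B_1^\diamond a_n^{-1}B_1v_n=g
\end{equation}
converge weakly to some $u\in D_0$ and $v\in D_1$, and
\[
   a_nB_0u_n\wto aB_0u,\qquad a_n^{-1}B_1v_n\wto a^{-1}B_1v.
\]
\end{definition}

The definition in \cite{W18} also asks that $u$ and $v$ solve \eqref{eq:two} with $a$ in place of $a_n$. This follows by letting $n\to\infty$ in \eqref{eq:two}.

Let $\tau_H$ be the coarsest topology on $\M$ for which
\begin{equation}\label{eq:four}
   a_{00}^{-1},\qquad a_{00}^{-1}a_{01},\qquad a_{10}a_{00}^{-1},\qquad a_{11}-a_{10}a_{00}^{-1}a_{01}
\end{equation}
depend continuously on $a$ in the respective weak operator topologies. For $\gamma>0$ put
\[
   \M^\gamma\coloneqq\{a\in\M;\ \|a_{00}^{-1}a_{01}\|\leq\gamma,\ \|a_{10}a_{00}^{-1}\|\leq\gamma\}.
\]
Since $\|a_{00}^{-1}\|\leq1/\alpha$, every bounded subset of $\M$ lies in some $\M^\gamma$.

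\begin{theorem}\label{thm:main}
\textup{(a)} The topology $\tau_H$ is Hausdorff, and every $\M^\gamma$ is compact. If $H_1$ is separable, then $\M^\gamma$ is metrisable and sequentially compact.

\textup{(b)} For $(a_n)_n$ in $\M$ and $a\in L(H_1)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $a$ is invertible and $(a_n)_n$ nonlocally $H$-converges to $a$;
\item[(ii)] $a\in\M$ and $a_n\to a$ in $\tau_H$;
\item[(iii)] $(a_n)_n$ is bounded, and $a_{\kappa(n)}q_n\wto aq$ whenever $\kappa\colon\N\to\N$ is strictly increasing, $q_n\wto q$ in $H_1$, and the sequences $(B_0^\diamond a_{\kappa(n)}q_n)_n$ and $(B_1^\diamond q_n)_n$ are relatively compact in $D_0^*$ and $D_1^*$.
\end{enumerate}
In particular, nonlocal $H$-limits are unique.
\end{theorem}

\begin{remark}
Part (a) with $\gamma=\beta$ consists of Proposition 5.4 and Theorems 5.5 and 5.10 of \cite{W18}. The equivalence of (i) and (ii) is Theorem 4.1 there. The equivalence with (iii) is Theorem 6.2, in which $H_1$ is assumed to be separable.
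\end{remark}

\section{Partial inversion, metrisability and compactness}\label{sec:com}

We think of $q\in H_1$ as a field and of $r=aq$ as its flux. The map
\[
   J(q,r)\coloneqq(\pi_0r+\pi_1q,\ \pi_0q+\pi_1r)
\]
exchanges their $K_0$-components. It is unitary on $H_1\oplus H_1$, and $J^2=1$. For $a\in L(H_1)$ with $a_{00}$ invertible, the \emph{partial inverse} of $a$ is
\begin{equation}\label{eq:hat}
   \hat a\coloneqq\begin{pmatrix}a_{00}^{-1}&-a_{00}^{-1}a_{01}\\ a_{10}a_{00}^{-1}&a_{11}-a_{10}a_{00}^{-1}a_{01}\end{pmatrix}\in L(H_1).
\end{equation}

\begin{lemma}\label{lem:hat}
For every $a\in L(H_1)$ with $a_{00}$ invertible,
\begin{equation}\label{eq:graph}
   \gr(a)=J\gr(\hat a).
\end{equation}
Moreover, $a\mapsto\hat a$ is a bijection from $\M$ onto
\[
   \mathcal N\coloneqq\{t\in L(H_1);\ t_{00}\in\Cc(1/\beta,1/\alpha;K_0),\ t_{11}\in\Cc(\alpha,\beta;K_1)\},
\]
and both this map and its inverse take bounded sets to bounded sets.
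\end{lemma}

\begin{proof}
Solve the first row of $r=aq$ for $\pi_0q$ and substitute in the second. This shows that $r=aq$ is equivalent to
\begin{equation}\label{eq:rows}
   \pi_0q=\hat a_{00}\pi_0r+\hat a_{01}\pi_1q,\qquad \pi_1r=\hat a_{10}\pi_0r+\hat a_{11}\pi_1q,
\end{equation}
which is \eqref{eq:graph}. As $J^2=1$, partial inversion is an involution on the set of operators with invertible $00$-block.

For given $r$, the first equation in \eqref{eq:rows} merely determines $\pi_0q$ from $\pi_1q$. Hence $a$ is bijective if and only if $\hat a_{11}$ is, and then the choice $r\in K_1$ shows $(a^{-1})_{11}=\hat a_{11}^{-1}$. Since also $a_{00}=\hat a_{00}^{-1}$, we have $a\in\M$ if and only if $\hat a\in\mathcal N$. The last claim is read off from \eqref{eq:hat}, because the inverses of the $00$-blocks are uniformly bounded on $\M$ and on $\mathcal N$.
\end{proof}

Recall that closed balls in $L(K,K')$ are compact in the weak operator topology, and metrisable if the Hilbert spaces $K,K'$ are separable.

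\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Endow $\mathcal N$ with the weak operator topology, which is the product of the weak operator topologies of the four blocks. Comparing \eqref{eq:four} and \eqref{eq:hat}, we see that the bijection $a\mapsto\hat a$ is a homeomorphism from $(\M,\tau_H)$ onto $\mathcal N$. Thus $\tau_H$ is Hausdorff. The image of $\M^\gamma$ is the product of $\Cc(1/\beta,1/\alpha;K_0)$, $\Cc(\alpha,\beta;K_1)$ and two closed balls. The first two factors are bounded. They are also closed, since $t\mapsto\Re\langle tx,x\rangle$ is continuous and $t\mapsto\|tx\|^2$ is lower semicontinuous. So all four factors are compact, and they are metrisable if $H_1$ is separable.
\end{proof}

\section{The block matrix and div-curl characterisations}\label{sec:char}

Let $(a_n)_n$ be a sequence in $\M$. By \eqref{eq:graph}, for each $x\in H_1$ the system
\begin{equation}\label{eq:sys}
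    r=a_nq,\qquad \pi_0r+\pi_1q=x
\end{equation}
has exactly one solution $(q,r)$, namely
\[
    s_n(x)\coloneqq J(x,\hat a_nx).
\]
We first express the conditions of Theorem~\ref{thm:main}(b) in these terms.

\begin{itemize}
\item Both problems in \eqref{eq:two} are instances of \eqref{eq:sys}. Indeed, by \eqref{eq:iso} we may write $f=B_0^\diamond x$ and $g=B_1^\diamond x'$ with arbitrary $x\in K_0$ and $x'\in K_1$. Then
\[
   (B_0u_n,\,a_nB_0u_n)=s_n(x),\qquad(a_n^{-1}B_1v_n,\,B_1v_n)=s_n(x').
\]
By \eqref{eq:iso} and linearity, (i) therefore says that $a$ is invertible and that, for every $x\in H_1$, the sequence $(s_n(x))_n$ converges weakly to an element of $\gr(a)$.

\item Condition (ii) says that $a\in\M$ and $\hat a_n\to\hat a$ in the weak operator topology.

\item By \eqref{eq:iso}, the compactness hypothesis in (iii) says that the vectors
\begin{equation}\label{eq:xn}
    x_n\coloneqq\pi_0a_{\kappa(n)}q_n+\pi_1q_n
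\end{equation}
form a relatively compact subset of $H_1$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
(ii)$\Rightarrow$(i). We have $s_n(x)\wto J(x,\hat ax)\in\gr(a)$ for every $x$.

(ii)$\Rightarrow$(iii). By uniform boundedness $(\hat a_n)_n$ is bounded, and hence so is $(a_n)_n$. Let $\kappa$ and $q_n\wto q$ be as in (iii). Any subsequence of \eqref{eq:xn} has a further subsequence converging in norm to some $x$. Along the latter, $\hat a_{\kappa(n)}x_n\wto\hat ax$, and so
\[
   (q_n,\,a_{\kappa(n)}q_n)=J(x_n,\,\hat a_{\kappa(n)}x_n)\wto J(x,\hat ax)\in\gr(a).
\]
The first component of the limit is $q$, so the second is $aq$. Thus the whole sequence $(a_{\kappa(n)}q_n)_n$ converges weakly to $aq$.

(i) or (iii)$\,\Rightarrow\,$(ii). Either condition implies:
\begin{equation}\label{eq:star}
\begin{gathered}
   (\hat a_n)_n\text{ is bounded, and for every }x\in H_1\\
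   \text{all weak limits of subsequences of }(s_n(x))_n\text{ lie in }\gr(a).
\end{gathered}
\end{equation}
Under (i), this follows from uniform boundedness. Under (iii), it follows by taking $(q_n,a_{\kappa(n)}q_n)=s_{\kappa(n)}(x)$, for which \eqref{eq:xn} is the constant sequence $x$.

By \eqref{eq:star}, $(a_n)_n$ lies in a compact set $\M^\gamma$. Let $b\in\M^\gamma$ be any cluster point, and fix $x\in H_1$. Then $\hat bx$ is a weak cluster point of the bounded sequence $(\hat a_nx)_n$. These countably many vectors lie in a separable closed subspace, whose bounded sets are weakly metrisable. So a subsequence of $(\hat a_nx)_n$ converges weakly to $\hat bx$, and \eqref{eq:star} gives $J(x,\hat bx)\in\gr(a)$. As $x$ was arbitrary, $\gr(b)\subseteq\gr(a)$, that is, $b=a$. Hence $a\in\M^\gamma$ is the only cluster point, and $a_n\to a$ by compactness.
\end{proof}

\section{An application to local $H$-convergence}\label{sec:loc}

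In this section $\Omega\subseteq\R^d$ is open and bounded, $H_1=L^2(\Omega)^d$, and $A_0$ is the gradient with domain $H_0^1(\Omega)$. Its range $K_0$ is closed by Poincar\'e's inequality. Let $A_1$ be any operator completing $A_0$ to a closed exact complex; by Theorem~\ref{thm:main}(b) the choice is irrelevant. One may always take $A_1=\pi_1$. In \cite[Theorem 5.11]{W18}, $\Omega\subseteq\R^3$ is a weak Lipschitz domain with connected complement, and $A_1$ is $\curl$ with the homogeneous tangential boundary condition.

Let $M(\alpha,\beta,\Omega)$ be the set of measurable matrix functions with values in $\Cc(\alpha,\beta;\C^d)$ almost everywhere. We identify functions with their multiplication operators. For $a\in M(\alpha,\beta,\Omega)$ we have $a\in\Cc(\alpha,\beta;H_1)$ and $a^{-1}\in\Cc(1/\beta,1/\alpha;H_1)$. The inequalities defining these sets pass to diagonal blocks, so $M(\alpha,\beta,\Omega)$ is a bounded subset of $\M$.

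\begin{theorem}\label{thm:loc}
Let $(a_n)_n$ and $a$ be in $M(\alpha,\beta,\Omega)$. Then $(a_n)_n$ locally $H$-converges to $a$ if and only if it nonlocally $H$-converges to $a$.
\end{theorem}

The gap mentioned in the introduction is closed by the following lemma.

\begin{lemma}\label{lem:comm}
Let $(a_n)_n$ in $M(\alpha,\beta,\Omega)$ nonlocally $H$-converge to $b\in\M$. Then $b\phi=\phi b$ for all $\phi\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
For $u\in H_0^1(\Omega)$ we have $\pi_1\grad(\phi u)=0$, and so $\pi_1(\phi\grad u)=-\pi_1(u\grad\phi)$. By Poincar\'e's inequality and Rellich's theorem, $\grad u\mapsto u$ is compact from $K_0$ to $L^2(\Omega)$. Hence $\pi_1\phi\pi_0$ is compact, and so are $\pi_0\phi\pi_1=(\pi_1\bar\phi\pi_0)^*$ and
\[
   k\coloneqq\pi_0\phi-\phi\pi_0=\pi_0\phi\pi_1-\pi_1\phi\pi_0.
\]
Given $q\in H_1$, put $x\coloneqq\pi_0bq+\pi_1q$ and $(q_n,r_n)\coloneqq s_n(x)$. Then $(q_n,r_n)\wto J(x,\hat bx)=(q,bq)$. Since $a_n\phi q_n=\phi r_n$, the sequence
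\[
   \pi_0a_n(\phi q_n)+\pi_1(\phi q_n)=\phi x+k(r_n-q_n)
\]
is relatively compact. Condition (iii) of Theorem~\ref{thm:main}, applied to $\phi q_n\wto\phi q$, gives $\phi r_n\wto b\phi q$. But also $\phi r_n\wto\phi bq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Nonlocal convergence includes local convergence by definition. Conversely, assume local convergence to $a$. By Theorem~\ref{thm:main}, it suffices to show that the limit $b$ of any nonlocally $H$-convergent subsequence equals $a$.

Let $u\in H_0^1(\Omega)$ and take $f=-\dive b\grad u$ in \eqref{eq:model}. Along the subsequence, $u_n\wto u$, and the fluxes converge weakly to both $b\grad u$ and $a\grad u$. So $a=b$ on $K_0$. Now let $\phi\in C_c^\infty(\Omega)$ and $\xi\in\C^d$, and choose $u\in C_c^\infty(\Omega)$ with $\grad u=\xi$ on the support of $\phi$. By Lemma~\ref{lem:comm},
\[
   b(\phi\xi)=b(\phi\grad u)=\phi\,b\grad u=\phi\,a\grad u=a(\phi\xi).
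\]
The fields $\phi\xi$ span a dense subspace, and so $b=a$.
\end{proof}

The Murat--Tartar compactness theorem was not needed above. It can in fact be recovered from the same lemma.

\begin{corollary}
The space $(M(\alpha,\beta,\Omega),\tau_H)$ is compact and metrisable, and its convergent sequences are the locally $H$-convergent ones.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:loc}, it remains to show that the limit $b$ in Lemma~\ref{lem:comm} belongs to $M(\alpha,\beta,\Omega)$. Let $m$ be the matrix function with columns $be_1,\dots,be_d$, where the $e_j$ are the constant unit fields. The lemma gives $bq=mq$ for $q\in C_c^\infty(\Omega)^d$. This extends to all $q\in H_1$ by approximation, on passing to subsequences that converge almost everywhere.

Let $q$, $x$ and $(q_n,r_n)$ be as in the proof of the lemma. The map $J$ preserves the real part of the scalar product of the two components. Thus
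\[
   \max\{\alpha\|q_n\|^2,\tfrac1\beta\|r_n\|^2\}\leq\Re\langle r_n,q_n\rangle=\Re\langle\hat a_nx,x\rangle\to\Re\langle\hat bx,x\rangle=\Re\langle bq,q\rangle.
\]
Weak lower semicontinuity of the norm yields $b\in\Cc(\alpha,\beta;H_1)$. Taking $q=\mathbf 1_E\xi$, with $E\subseteq\Omega$ measurable and $\xi$ in a countable dense subset of $\C^d$, we conclude that $m$ has values in $\Cc(\alpha,\beta;\C^d)$ almost everywhere.
\end{proof}

\section{Concluding remarks}

The complex $(A_0,A_1)$ entered the proof of Theorem~\ref{thm:main} only through \eqref{eq:iso}, which translates the variational problems into \eqref{eq:sys}. The rest of the argument concerns an arbitrary orthogonal decomposition $K_0\oplus K_1$, which is the setting of \cite{W22}.

Similarly, the proof of Lemma~\ref{lem:comm} shows that a nonlocal $H$-limit commutes with every bounded operator that commutes with all $a_n$ and has a compact commutator with $\pi_0$. That homogenisation preserves locality is the special case in which this operator is a cut-off function.

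\begin{thebibliography}{99}

\bibitem{BPW} A.~Buchinger, M.~Porfido and M.~Waurick. The Free Lunch Theorem of Homogenisation. arXiv:2606.04498, 2026.

\bibitem{BSW} A.~Buchinger, N.~Skrepek and M.~Waurick. Nonlinear media via nonlocal homogenisation. arXiv:2607.08140, 2026.

\bibitem{BW} A.~Buchinger and M.~Waurick. Avscon the Schur topology. Lecture notes, arXiv:2604.01803, 2026.

\bibitem{MT} F.~Murat and L.~Tartar. $H$-convergence. In \emph{Topics in the Mathematical Modelling of Composite Materials}, pages 21--43. Birkh\"auser, Boston, 1997.

\bibitem{NW} S.~Nicaise and M.~Waurick. Nonlocal homogenisation theory for curl-div-systems. arXiv:1903.10469, 2019.

\bibitem{Sp} J.~E.~Spingarn. Partial inverse of a monotone operator. \emph{Appl. Math. Optim.}, 10:247--265, 1983.

\bibitem{T90} L.~Tartar. $H$-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:193--230, 1990.

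\bibitem{T09} L.~Tartar. \emph{The General Theory of Homogenization: A Personalized Introduction}. Springer, Berlin, 2009.

\bibitem{Ts} M.~J.~Tsatsomeros. Principal pivot transforms: properties and applications. \emph{Linear Algebra Appl.}, 307:151--165, 2000.

\bibitem{W18} M.~Waurick. Nonlocal $H$-convergence. \emph{Calc. Var. Partial Differential Equations}, 57(6):159, 2018. arXiv:1804.02026.

\bibitem{W22} M.~Waurick. Nonlocal $H$-convergence for topologically nontrivial domains. arXiv:2204.12315, 2022.

\end{thebibliography}

\end{document}
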